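# Polygonality without passing to finite index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that a diskbusting, virtually geometric word in a free group becomes polygonal in some basis of some finite-index subgroup. We show that such a word is already polygonal in the original group, in every basis in which it has minimal length. We then drop the geometric hypothesis and prove new cases of the Kim–Wilton Tiling Conjecture in every rank. For example, the conjecture holds whenever at most one generator occurs more than four times.

## 1. Introduction

Let $F$ be free of rank $n\ge2$, with a fixed basis. Throughout, $U$ is a finite set of cyclically reduced words that is root-free and independent: no word is a proper power, and no two distinct words have conjugate nonzero powers. Sets containing a proper power are polygonal by convention in [K].

The set $U$ is:

- *minimal* if no automorphism of $F$ reduces its total cyclic length;
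- *diskbusting* if $F$ has no nontrivial free splitting with each word conjugate into a factor;
- *virtually geometric* if, when $U$ is realized by curves in a handlebody, their preimage in some finite cover is homotopic to an embedded 1-submanifold of the boundary;
- *polygonal* if some $m$ polygons, whose boundaries read nonzero powers of words in $U$, can be glued along their sides into a closed surface $S$ with $\chi(S)<m$ whose 1-skeleton immerses in the rose of the basis.

Polygonality depends on the basis. It gives an embedded, $\pi_1$-injective closed hyperbolic surface in a finite cover of the standard complex of the double of $F$ along $U$ [K, KW]. The **Tiling Conjecture** [KW, K] asserts that every minimal diskbusting $U$ is polygonal.

The *multiplicity* of a generator $a$ is the number of occurrences of $a^{\pm1}$ in $U$.

### Previous results

- Kim [K] proved that a diskbusting, virtually geometric word is *virtually* polygonal: its lifts are polygonal in some basis of some finite-index subgroup. He asked whether every virtually polygonal word is $\mathrm{Aut}(F)$-equivalent to a polygonal word.
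- Kim and Oum [KO] proved the Tiling Conjecture when $n=2$, and when all generators have the same multiplicity.
- Wilton [W] constructed an essential surface for every diskbusting $U$, settling the surface subgroup problem for these doubles. With M. Hall's theorem, this gives virtual polygonality in general. However, his surfaces need not have spines that immerse in the given rose, so the Tiling Conjecture does not follow.
- Le and Tran [LT] proved in 2026 that the Tiling Conjecture holds when the total length is at most $2n+4$.

### New results

Let $W(U)$ be the Whitehead graph of $U$. Our first theorem removes "virtually" from the conclusion of Kim's main theorem.

**Theorem A.** *If $U$ is virtually geometric and $W(U)$ is connected without cut vertices, then $U$ is polygonal in the given basis. In particular, the Tiling Conjecture holds for virtually geometric sets, and every diskbusting, virtually geometric word is $\mathrm{Aut}(F)$-equivalent to a polygonal word.*

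The second theorem has no geometric hypothesis. Call two distinct generators *$k$-linked* if they are joined by $k$ edge-disjoint paths in $W(U)$. By Menger's theorem, being equal or 4-linked is an equivalence relation on the generators of multiplicity at least 4. Call its classes *clusters*.

**Theorem B.** *Let $U$ be minimal and diskbusting. Suppose that, in each cluster, either all generators have the same multiplicity or no two generators are 5-linked. Then $U$ is polygonal.*

**Corollary C.** *A minimal diskbusting set $U$ is polygonal in each of the following cases.*

1. *At most one generator has multiplicity greater than 4.*
2. *All generators of multiplicity greater than 3 have the same multiplicity.*
3. *The total length of $U$ is at most $2n+7$.*

In (1), the exceptional multiplicity is arbitrary. Part (2) extends the equal-multiplicity theorem of [KO], and part (3) improves [LT]. In all these cases we obtain the stronger *uniform* conclusion conjectured in [LT, §3]: every edge of $W(U)$ is used equally often. We do not prove the full Tiling Conjecture.

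There are two new ingredients in Theorem B. Generators of multiplicity four are handled by a convexity argument (Lemma 6.1). A generator of arbitrary multiplicity is handled by applying the path-matching theorem of Cunningham and Geelen to a long chain of Whitehead graphs (Proposition 5.1).

## 2. Balanced covers

Graphs are finite and loopless unless they are trees on which a free group acts. Parallel edges are allowed. A *cycle* is a connected 2-regular subgraph, and a *bigon* is a cycle of length two. We write $\delta(X)$ for the set of edges with exactly one end in $X$. We write $\lambda(u,v)$ for the maximum number of edge-disjoint $u$–$v$ paths, which equals the minimum size of a cut separating $u$ from $v$. The weight of an edge set is the sum of the weights of its edges.

The vertices of $W(U)$ are the generators and their inverses. Each occurrence of a cyclic subword $xy$ gives an edge joining $x$ to $y^{-1}$. Thus the degree of a generator is its multiplicity. Moving along the words across one letter gives bijections
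$$\sigma_v:\delta(v)\to\delta(v^{-1}),\qquad \sigma_{v^{-1}}=\sigma_v^{-1}.$$

We use two facts from [KO, §3]. The first is a form of Whitehead's theorem, and the second is their Lemma 10.

**(F1)** $U$ is minimal and diskbusting if and only if $W(U)$ is connected and $\lambda(v,v^{-1})=\deg v$ for all $v$.

**(F2)** $U$ is polygonal if and only if $W(U)$ has a finite list of cycles, not all bigons, with the following property. For every $v$ and all distinct $e,f\in\delta(v)$, as many cycles contain $\{e,f\}$ as contain $\{\sigma_ve,\sigma_vf\}$.

A graph as in (F1) has no cut vertex. Indeed, if $Y$ were a component of $W(U)-v$ not containing $v^{-1}$, the cut $\delta(Y\cup\{v\})$ would have fewer than $\deg v$ edges. Since it has at least four vertices, the graph is also bridgeless.

Let $G$ have nonnegative edge weights $p$. A *cover* of $(G,p)$ assigns a number $c(C)\ge0$ to each cycle so that
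$$\sum_{C\ni e}c(C)=p(e)\quad\text{for every edge }e.$$
When no weights are mentioned, $p\equiv1$. The covers form a compact polytope. For distinct $e,f\in\delta(v)$, define the *turn weight*
$$c_v(e,f)=\sum_{C\supseteq\{e,f\}}c(C).$$
Then
$$\sum_{f\in\delta(v)\setminus\{e\}}c_v(e,f)=p(e).\tag{1}$$

Given a bijection $\sigma:\delta(v)\to\delta(v')$, the cover is *balanced at $(v,v')$* if $c_v(e,f)=c_{v'}(\sigma e,\sigma f)$ for all $e\neq f$. When $p\equiv1$, equation (1) forces all turn weights to be $1$ at a vertex of degree two and $1/2$ at a vertex of degree three. Balance is therefore automatic in these degrees.

**Lemma 2.1.** *If $W(U)$ has a cover balanced at every pair $(v,v^{-1})$, then $U$ is polygonal.*

*Proof.* Such covers form a rational polytope, so one of them is rational. Clearing denominators gives a list as in (F2), provided that some cycle of positive weight is not a bigon.

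Suppose all are bigons, and let $\{e,f\}$ be one of them, with an endpoint $v$. By balance, $\{\sigma_ve,\sigma_vf\}$ is again a bigon of positive weight. Repeat this at its other endpoint, and continue. We find that reading along $U^{\pm1}$ from two distinct positions gives the same infinite word. This is impossible, because $U$ is root-free and independent and no nontrivial element of $F$ is conjugate to its inverse. ∎

## 3. Proof of Theorem A

We use generalized Whitehead graphs, as in [M, CM]. The relation between geometricity and planarity behind the argument is due to Otal [O] and Cashen [C].

Let $\mathbb T$ be the Cayley tree of $F$. A *line* is the unordered pair of fixed points in $\partial F$ of a conjugate of a word in $U$. For a finite partition $\mathcal P$ of $\partial F$ into nonempty clopen sets, let $W(\mathcal P)$ be the graph with vertex set $\mathcal P$ and one edge for each line whose endpoints lie in different parts.

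The $2n$ branches at a vertex $x$ of $\mathbb T$ give a partition $\mathcal P_x$. Since $U$ is root-free and independent, $W(\mathcal P_x)$ is canonically a copy of $W(U)$. The lines crossing an edge $[x,y]$ of $\mathbb T$ appear in both $W(\mathcal P_x)$ and $W(\mathcal P_y)$, and this identification is the corresponding map $\sigma_v$.

**Lemma 3.1.** *Let $K$ be the set of ends on one side of an edge of $\mathbb T$. If $K=K_1\sqcup K_2$ with both sets nonempty and clopen, then some line joins $K_1$ to $K_2$.*

*Proof.* By compactness, only finitely many half-trees inside the given one have ends in both $K_1$ and $K_2$. Choose a minimal such half-tree, with root $x$. Each of its $2n-1$ branches at $x$ has all its ends in one of $K_1,K_2$, and both possibilities occur. These branches span $W(\mathcal P_x)$ minus one vertex, which is connected by hypothesis. So some edge joins branches of different types. ∎

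Let $H'$ be a finite cover of the handlebody in which $U$ is geometric, and put $F'=\pi_1H'$. By Zieschang's theorem ([Z], recalled in [K, §3]), the lifted curves can be realized as an embedded 1-submanifold $A\subset\partial H'$ that reads cyclically reduced words with respect to a suitable complete disk system.

In the universal cover of $H'$, let $\Sigma$ and $\tilde A$ be the preimages of $\partial H'$ and $A$. Let $\mathbb T'$ be the tree dual to the lifted disks, so that $\partial\mathbb T'=\partial F'=\partial F$. The components of $\tilde A$ follow geodesics of $\mathbb T'$ and correspond bijectively to the lines. Call a component of $\Sigma\setminus\tilde A$ a *region*. Each line has a region on each of its two sides.

**Lemma 3.2.** *Let $\varepsilon$ be an edge of $\mathbb T$. Every line crossing $\varepsilon$ borders two distinct regions. Every region borders either zero or two of the lines crossing $\varepsilon$.*

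*Proof.* A finite subtree $S\subset\mathbb T'$ corresponds to a ball in the universal cover. This ball meets $\Sigma$ in a sphere with holes, with one hole for each branch leaving $S$. Each component of $\tilde A$ that meets the ball does so in one arc joining distinct holes. Let $\mathcal P_S$ be the partition of $\partial F$ given by the branches. Collapsing the holes to points embeds $W(\mathcal P_S)$ in a sphere, and each face lies in a single region.

Let $K^+,K^-$ be the sets of ends on the two sides of $\varepsilon$. Choose $S$ large enough that:

- $\mathcal P_S$ refines $\{K^+,K^-\}$;
- whenever two sides of lines crossing $\varepsilon$ belong to the same region, they belong to the same face.

The second condition can be met because there are finitely many such sides, and two sides in one region are joined by a compact path in that region.

By Lemma 3.1, the parts of $\mathcal P_S$ contained in $K^+$ induce a connected subgraph, and so do those contained in $K^-$. Hence the lines crossing $\varepsilon$ form a minimal edge cut of the connected plane graph $W(\mathcal P_S)$. There are at least two such lines, since $W(U)$ has minimum degree at least two. By planar duality, their dual edges form a cycle of length at least two. This proves both assertions for faces, and the choice of $S$ gives them for regions. ∎

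For a vertex $x$ of $\mathbb T$ and a region $\Omega$, consider the edges of $W(\mathcal P_x)$ that border $\Omega$. By Lemma 3.2, every vertex meets zero or two of them, so they form a disjoint union of cycles. Let $\mathcal C_x$ be the list of all these cycles as $\Omega$ varies, regarded as cycles of $W(U)$. Every edge lies in exactly two members of $\mathcal C_x$. Since $F'$ acts on $(\Sigma,\tilde A)$, the list depends only on the orbit $F'x$.

Suppose two distinct lines cross the edge $[x,y]$. The number of members of $\mathcal C_x$ containing both equals the number of regions bordering both. The same holds for $\mathcal C_y$.

Now combine the lists $\mathcal C_x$ over the $N=[F:F']$ orbits of vertices. Right multiplication by a generator permutes these orbits, so the combined list is balanced at every pair $(v,v^{-1})$. It uses each edge $2N$ times. Dividing by $2N$ and applying Lemma 2.1 shows that $U$ is polygonal.

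The remaining assertions follow from (F1), because virtual geometricity and diskbusting are invariant under $\mathrm{Aut}(F)$. ∎

**Remark 3.3.** Taking $\mathcal P_S$ to refine $\mathcal P_x$ exhibits $W(U)$ as a contraction of a plane graph. So $W(U)$ is planar under the hypotheses of Theorem A.

## 4. Joins and equal multiplicities

Edge weights $p$ satisfy the *cut condition* if
$$p(e)\le p(\delta(X)\setminus\{e\})\quad\text{whenever }e\in\delta(X).$$
Constant positive weights satisfy it exactly when the graph is bridgeless. Seymour's theorem [Se] states that $(G,p)$ has a cover if and only if the cut condition holds.

For a vertex set $T$ of even size, a *$T$-join* is an edge set whose vertices of odd degree are exactly those of $T$. By the theorem of Edmonds and Johnson ([EJ]; see [Sc, Chapter 29]), the convex hull of the $T$-joins consists of those $z\in[0,1]^E$ for which
$$\sum_{e\in\delta(X)\setminus D}z(e)+\sum_{e\in D}(1-z(e))\ge1\tag{2}$$
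whenever $D\subseteq\delta(X)$ and $|X\cap T|+|D|$ is odd.

**Lemma 4.1.** *Suppose $z\in[0,\frac12]^E$ satisfies the cut condition, and $z(\delta(X))\ge1$ whenever $|X\cap T|$ is odd. Then there is a random $T$-join $J$ with $\Pr(e\in J)=z(e)$ for every edge $e$. If $v\in T$ and $z(\delta(v))=1$, then $J$ almost surely has exactly one edge at $v$.*

*Proof.* We check (2). If $|X\cap T|$ is odd, the left side is at least $z(\delta(X))\ge1$. Otherwise $|D|$ is odd. For $|D|=1$, inequality (2) is the cut condition. For $|D|\ge3$, the left side is at least $3/2$.

For the last assertion, the degree of $J$ at $v$ is odd and has mean 1. ∎

A *good pair* consists of distinct vertices $v,v'$ with $\lambda(v,v')=\deg v=\deg v'$, together with a bijection $\delta(v)\to\delta(v')$.

The next proof adapts the symmetric-difference argument of [KO], with joins in place of perfect matchings.

**Proposition 4.2.** *Let $G$ be bridgeless, and let $T$ be a disjoint union of good pairs, all of degree $k\ge2$. Then $G$ has a cover in which every turn weight at every vertex of $T$ equals $1/(k-1)$. In particular, it is balanced at these pairs.*

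*Proof.* If $|X\cap T|$ is odd, then $X$ separates a good pair, so $|\delta(X)|\ge k$. Lemma 4.1 therefore applies to $z\equiv1/k$.

Take two independent copies $J_1,J_2$ of the resulting join. All degrees in $J_1\triangle J_2$ are even, so it decomposes into cycles. Each edge lies in it with probability $q=2(k-1)/k^2$. At $v\in T$ it has zero or two edges, and each pair occurs with probability $2/k^2$.

Let $c(C)$ be the probability that $C$ occurs in the decomposition, divided by $q$. This is the required cover. ∎

## 5. One pair of arbitrary degree

Let $\Phi$ be a graph with vertex set $T_1\sqcup R\sqcup T_2$, where $T_1$ and $T_2$ are stable sets of size $r$. A *perfect path-matching* consists of $r$ vertex-disjoint paths from $T_1$ to $T_2$, together with a perfect matching of the remaining vertices. Its *vector* takes the value 1 on path edges, 2 on matching edges and 0 elsewhere.

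**Theorem (Cunningham–Geelen [CG]).** *The convex hull of these vectors consists of the nonnegative vectors $x$ such that:*

- **(P1)** *$x(\delta(v))=1$ for $v\in T_1\cup T_2$, and $x(\delta(v))=2$ for $v\in R$;*
- **(P2)** *$x(\delta(S))\ge2$ for every $S\subseteq R$ of odd size;*
- **(P3)** *$x(\delta(S))\ge r$ whenever $T_1\subseteq S\subseteq T_1\cup R$.*

This is the case of their basic path-matching polytope in which both matroids are free. We need only $r=2$.

**Proposition 5.1.** *Let $(G,p)$ satisfy the cut condition. Let $s,t$ be vertices of degree $d$, all of whose edges have weight 1, and let $\sigma:\delta(s)\to\delta(t)$ be any bijection. Suppose that:*

- *every other vertex has degree two or three;*
- *$p(e)\le d/2$ for all $e$;*
- *every cut separating $s$ from $t$ has weight at least $d$.*

*Then $(G,p)$ has a cover balanced at $(s,t)$.*

*Proof.* Put $z=p/d$ and fix $N\ge1$. We construct a cover whose turn weights at $s$ and $t$ agree up to an error of $d/(2N)$.

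**Step 1: a chain of copies.** Take copies $G^1,\dots,G^N$ of $(G,z)$. For $1\le i<N$, replace the vertices $t^i$ and $s^{i+1}$ by $d$ *junctions* of degree two. There is one junction for each $e\in\delta(s)$, and it is incident with $\sigma(e)^i$ and $e^{i+1}$. Call the resulting graph $G_N$. It has two properties.

(a) *Every cut separating $s^1$ from $t^N$ has $z$-weight at least 1.*

By the max-flow min-cut theorem, $G$ has an $s$–$t$ flow of value 1 with capacities $z$. This flow carries exactly $1/d$ on each edge at $s$ or $t$. Its copies therefore concatenate to a flow of value 1 in $G_N$.

(b) *There is a random $\{s^1,t^N\}$-join $J$ with marginals $z$ and with exactly one edge at each of $s^1,t^N$.*

Lemma 4.1 gives a random $\{s,t\}$-join of $G$. Its unique edge at $s$ is uniformly distributed, as is its unique edge at $t$. Sample it in $G^1$. If the sample in $G^i$ uses $\sigma(e)$ at $t$, sample in $G^{i+1}$ conditionally on using $e$ at $s$. Each sample has the original distribution, and their union is the required join.

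**Step 2: a fractional path-matching.** We use the standard conversion of parity conditions into matchings (compare [Fi]). Let $R$ be the set of half-edges $(w,e)$ of $G_N$. Put $T_1=\{\alpha_1,\alpha_2\}$ and $T_2=\{\beta_1,\beta_2\}$. Define $\Phi$ to have the following edges:

- for each edge $e$ of $G_N$, a *link* $\ell_e$ joining its two half-edges;
- for each $w\ne s^1,t^N$, a *turn edge* between each two half-edges at $w$;
- edges from each $\alpha_j$ to every half-edge at $s^1$, and from each $\beta_j$ to every half-edge at $t^N$.

The join $J$ has zero or two edges at each $w\ne s^1,t^N$. So for $j=1,2$ it defines a perfect matching $M_j$ of $R\cup\{\alpha_j,\beta_j\}$. This matching consists of the links $\ell_e$ with $e\notin J$, the turns taken by $J$, and the two edges joining $\alpha_j$ and $\beta_j$ to the half-edges of $J$ at $s^1$ and $t^N$. Set
$$x=\mathbb E\,[\mathbf 1_{M_1}+\mathbf 1_{M_2}].$$
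Condition (P1) is immediate. Condition (P2) holds because each $M_j$ has an edge leaving every odd subset of $R$. Moreover,
$$x(\ell_e)=2-2z(e)\ge2z(e),$$
and the non-link edges at a half-edge $(w,e)$ have total weight $2z(e)$.

To check (P3), let $T_1\subseteq S\subseteq T_1\cup R$. Define $X\subseteq V(G_N)$ to contain $s^1$, to omit $t^N$, and to contain any other vertex exactly when more than half of its half-edges lie in $S$. Call $(w,e)$ *misplaced* if exactly one of the statements $w\in X$ and $(w,e)\in S$ holds.

At a vertex other than $s^1,t^N$, at most one half-edge is misplaced. It follows that all non-link edges at a misplaced half-edge belong to $\delta(S)$. This also holds at $s^1$ and $t^N$, because $S$ contains $T_1$ and misses $T_2$. These sets of non-link edges are disjoint for distinct misplaced half-edges.

For each $e\in\delta(X)$, either $\ell_e\in\delta(S)$ or one of the half-edges of $e$ is misplaced. By (a),
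$$x(\delta(S))\ge2z(\delta(X))\ge2.$$
Thus $x=\mathbb E\psi$ for a random perfect path-matching vector $\psi$.

**Step 3: cycles in each copy.** Let $B_0=\delta(T_1)$ and $B_N=\delta(T_2)$. For $0<i<N$, let $B_i$ be the set of turn edges at the junctions between $G^i$ and $G^{i+1}$.

Each $B_i$ is a cut separating $T_1$ from $T_2$, and $x(B_i)=2$. Both paths of $\psi$ cross it, so $\psi(B_i)\ge2$, and equality must hold almost surely. Hence each path crosses each $B_i$ exactly once, and no matching edge lies in any $B_i$.

Since the two paths are vertex-disjoint, they enter the $i$-th copy at the half-edges of two distinct edges, forming a pair $P_i\subseteq\delta(s)$. They leave it at a pair $Q_i\subseteq\delta(t)$. By the definition of the junctions,
$$Q_i=\sigma(P_{i+1})\qquad(1\le i<N).\tag{3}$$

Define $u_i(e)=2-\psi(\ell_{e^i})$ for each edge $e$ of $G$. Then $\mathbb E u_i=2z$. On $\delta(s)$ the vector $u_i$ is the indicator of $P_i$, and on $\delta(t)$ it is the indicator of $Q_i$.

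We claim that $u_i$ is a sum of indicator vectors of cycles of $G$. Colour the segment of each path from its edge in $B_{i-1}$ to its edge in $B_i$ alternately red and blue, starting with red. Give every matching edge both colours. Each half-edge of the $i$-th copy now meets exactly one edge of each colour.

Let $E_{\rm red}$ be the set of edges $e$ of $G$ whose link $\ell_{e^i}$ is not red, and define $E_{\rm blue}$ similarly. Then
$$u_i=\mathbf 1_{E_{\rm red}}+\mathbf 1_{E_{\rm blue}}.$$
At each vertex other than $s,t$, the half-edges of $E_{\rm red}$ are paired by red turn edges, so their number is even. The same holds for blue. At $s$, the two sets have degrees 2 and 0. By the handshake lemma, both also have even degree at $t$. So both decompose into cycles, proving the claim.

In this decomposition of $u_i$, exactly one cycle passes through $s$, and it uses $P_i$. Exactly one passes through $t$, and it uses $Q_i$.

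**Step 4: averaging.** Let $c^N(C)$ be $d/(2N)$ times the expected number of occurrences of $C$ in the decompositions of $u_1,\dots,u_N$. Since $\mathbb E u_i=2p/d$, this is a cover of $(G,p)$. By (3), the difference of turn weights telescopes, giving
$$\bigl|c^N_s(e,f)-c^N_t(\sigma e,\sigma f)\bigr|\le\frac d{2N}.$$
The polytope of covers is compact, and any limit point of $(c^N)$ is balanced at $(s,t)$. ∎

## 6. Vertices of degree four

Suppose $p\equiv1$ and $\delta(v)=\{e,f,g,h\}$. Adding equation (1) for $e,f$ and subtracting it for $g,h$ gives $c_v(e,f)=c_v(g,h)$. The turn weights at $v$ are therefore described by a point of the triangle
$$\Delta=\{x\in\mathbb R^3_{\ge0}:x_1+x_2+x_3=1\},$$
with one coordinate for each *splitting* $ef|gh$, $eg|fh$, $eh|fg$. A cover *avoids* a splitting if that coordinate is zero, that is, if its point lies on the corresponding side of $\Delta$.

The next lemma turns the ability to avoid splittings into balance.

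**Lemma 6.1.** *Let $K\subseteq(\Delta\times\Delta)^m$ be compact and convex. Suppose that, for every choice of one side in each of the $2m$ triangles, $K$ meets the product of the chosen sides. Then $K$ contains a point $((x_i,y_i))_{i=1}^m$ with $x_i=y_i$ for all $i$.*

*Proof.* Otherwise, the separation theorem gives $\varphi_i\in\mathbb R^3$ such that
$$\sum_i\langle\varphi_i,x_i-y_i\rangle>0\quad\text{on }K.$$
Choose a point of $K$ such that, for each $i$, the vector $x_i$ vanishes at a coordinate where $\varphi_i$ is largest and $y_i$ vanishes at a coordinate where $\varphi_i$ is smallest. Let $\mu_i$ be the median of the three entries of $\varphi_i$. Then
$$\langle\varphi_i,x_i\rangle\le\mu_i\le\langle\varphi_i,y_i\rangle$$
for every $i$, a contradiction. ∎

We also need to split graphs along cuts. Let $G$ be connected and bridgeless, and let $\delta(X)$ be a minimum cut separating $a\in X$ from $b\notin X$. Form $G_1$ by identifying all vertices outside $X$ to a vertex $x_1$. Form $G_2$ by identifying all vertices of $X$ to a vertex $x_2$. In both graphs, delete loops.

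Both graphs are connected and bridgeless. Identifying vertices cannot decrease local edge-connectivity, so
$$\lambda_{G_1}(a,x_1)=\deg x_1,\qquad\lambda_{G_2}(b,x_2)=\deg x_2.\tag{4}$$
By the contraction lemma of Gomory and Hu [GH], the value of $\lambda$ between two original vertices of $G_i$ is the same as in $G$.

**Lemma 6.2.** *Suppose covers $c^1,c^2$ of $G_1,G_2$ have the same turn weights at $x_1$ and $x_2$, viewed as functions on pairs of edges of $\delta(X)$. Then they glue to a cover of $G$ with unchanged turn weights at all original vertices. The hypothesis is automatic if $|\delta(X)|\le3$.*

*Proof.* Keep the weights of the cycles that miss $x_1$ and $x_2$. Suppose $\{e,f\}\subseteq\delta(X)$ has common turn weight $\tau>0$. Any two cycles $C_1\subseteq G_1$ and $C_2\subseteq G_2$ containing $e,f$ combine into a cycle of $G$. Give it weight $c^1(C_1)c^2(C_2)/\tau$. Summing over either cycle recovers the weight of the other, so all edge weights and turn weights are preserved. ∎

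**Proposition 6.3.** *Let $G$ be connected and bridgeless. Assume that:*

1. *for each vertex $v$ of degree four, some other vertex $v^*$ has $\lambda(v,v^*)=4$;*
2. *the vertices of degree at least five are partitioned into good pairs, and $\lambda(a,b)\le4$ whenever $a,b$ lie in different such pairs.*

*Choose one splitting at each vertex of degree four. Then $G$ has a cover that avoids all chosen splittings and is balanced at every pair in (2).*

*Proof.* We induct on the number of pairs in (2).

**At most one pair.** First, a cut containing two edges at a vertex $v$ of degree four has at least four edges. To see this, write the cut as $\delta(Y)$ with $v\notin Y$. If $v^*\in Y$, the claim is immediate. Otherwise,
$$4\le|\delta(Y\cup\{v\})|\le|\delta(Y)|.$$

We now use a standard device from the theory of compatible cycle decompositions (compare [FF]). Replace each vertex $v$ of degree four, with chosen splitting $ef|gh$, by a vertex $v_1$ incident with $e,f$ and a vertex $v_2$ incident with $g,h$. Join them by a new edge $n_v$ of weight 2, and give all old edges weight 1. Call the result $(\hat G,p)$.

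We check the cut condition. A cut with no new edge is a cut of the bridgeless graph $G$, so it satisfies the condition. So does any cut with at least two new edges. A violation would therefore be a cut consisting of one new edge $n_v$ and at most one old edge. By symmetry, assume that it contains neither $g$ nor $h$. Moving $v_2$ to the other side gives a cut of $G$ that contains $g,h$ and has at most three edges. This was excluded above.

If there is no pair in (2), Seymour's theorem gives a cover of $(\hat G,p)$.

If there is one pair $(s,t)$, of degree $d\ge5$, then $p\le2\le d/2$. Moreover, $d$ edge-disjoint $s$–$t$ paths of $G$ lift to paths of $\hat G$ that together use each new edge at most twice. So every cut separating $s$ from $t$ has weight at least $d$. Proposition 5.1 gives a cover of $(\hat G,p)$ balanced at $(s,t)$.

In either case, equation (1) gives
$$c_{v_1}(e,f)=c_{v_2}(g,h)=\tfrac12(1+1-2)=0.$$
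Thus every cycle of positive weight that meets $v_1$ or $v_2$ uses $n_v$. Contracting the new edges turns these cycles into cycles of $G$ and gives the required cover.

**At least two pairs.** Choose $a,b$ in different pairs and split $G$ along a minimum cut between them. This cut has at most four edges, so it separates none of the pairs.

Both $G_i$ satisfy (2) and have fewer pairs. They also satisfy (1): for an original vertex $v$, use the image of $v^*$, and for $x_i$, use equation (4).

If the cut has at most three edges, apply induction and Lemma 6.2.

If it has four edges, consider the covers of $G_i$ that meet all the requirements at the original vertices. Let $K_i\subseteq\Delta$ be the set of their turn weights at $x_i$. This set is compact and convex. By induction it meets all three sides of $\Delta$, since any splitting may be chosen at $x_i$. Lemma 6.1, applied to $K_1\times K_2$, gives $K_1\cap K_2\ne\emptyset$. Lemma 6.2 completes the induction. ∎

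## 7. Proofs of Theorem B and Corollary C

By (F1) and Lemma 2.1, Theorem B follows from the next statement. Recall that balance in degrees two and three is automatic.

**Theorem 7.1.** *Let $G$ be connected and bridgeless, with its vertices of degree at least four partitioned into good pairs. Divide these vertices into classes by the relation $\lambda\ge4$. Suppose that in each class either all degrees are equal, or $\lambda(a,b)\le4$ for all $a,b$ in different pairs. Then $G$ has a cover balanced at every pair.*

*Proof.* We induct on the number of classes.

If there are at least two classes, split $G$ along a minimum cut between vertices in different classes. The cut has at most three edges, so it divides no class, and the new vertices have degree at most three. By the Gomory–Hu lemma, both resulting graphs satisfy the hypotheses and have fewer classes. Apply induction and Lemma 6.2.

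If there is no class, use Seymour's theorem. If there is one class and its degrees are equal, use Proposition 4.2.

In the remaining case, Proposition 6.3 applies. Let $(v_i,v_i')$, for $1\le i\le m$, be the pairs of degree four. Identify the triangles at $v_i$ and $v_i'$ using the bijection of the pair. Consider the covers that are balanced at all pairs of degree at least five. Their turn weights at the vertices $v_i,v_i'$ form a compact convex set $K\subseteq(\Delta\times\Delta)^m$. By Proposition 6.3, $K$ meets every product of sides. Lemma 6.1 gives a cover that is also balanced at each $(v_i,v_i')$. ∎

*Proof of Corollary C.* Two 5-linked generators both have multiplicity at least five, so (1) follows from Theorem B. Part (2) is also immediate from that theorem.

For (3), every multiplicity is at least two, and the excesses over two sum to at most seven. If neither (1) nor (2) applies, the multiplicities must be $6,5,2,\dots,2$.

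As in [LT], suppress the vertices of degree two. No loop arises, because $W(U)$ has no cut vertex. The result is a connected graph on four vertices, partitioned into two good pairs. Kim and Oum proved that every such graph has a balanced list of cycles using all edges equally often ([KO, Theorem 24]; see also [LT, §3]). Normalizing and subdividing gives a balanced cover of $W(U)$, and Lemma 2.1 applies. ∎

**Example.** Take a nonplanar, 3-edge-connected cubic graph on $2m\ge10$ vertices, with a perfect matching $\{v_iv_i'\}$. Add a vertex $s$ adjacent to every $v_i$ and a vertex $t$ adjacent to every $v_i'$. Then $\lambda(s,t)=m$.

The new graph is 4-edge-connected. Indeed, a cut that does not divide the cubic graph has at least $m$ edges. A cut that divides it contains at least three of its edges, and also contains either a new edge or all $m$ matching edges.

Pair $s$ with $t$ and $v_i$ with $v_i'$, and choose any connecting bijections. By [KO, §3], this is the Whitehead graph of a minimal diskbusting list in rank $m+1$, with multiplicities $m,4,\dots,4$. The list is root-free and independent because the graph has no parallel edges. It is not virtually geometric, by Remark 3.3, and it satisfies none of the rank, regularity or length hypotheses of [KO] and [LT]. It is polygonal by Corollary C(1).
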